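\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\Toep}{\mathcal T}
\newcommand{\Comm}{\mathfrak C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Reg}{\mathcal R}
\newcommand{\Sing}{\mathcal Z}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
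\DeclareMathOperator*{\LIM}{LIM}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sampled-ratio matrices in the Toeplitz algebra]
{Sampled-ratio matrices in the Toeplitz algebra:\\ a membership criterion and the optimal defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B35; Secondary 47B10, 47B06, 44A35}
\keywords{Toeplitz algebra, Mellin symbol, homogeneous kernel, singular
values, averaged modulus of continuity}

\begin{document}

\begin{abstract}
Bellavita and Stylogiannis asked when the matrix
$W(\kappa)=\bigl(a^{-1}\kappa(b/a)\bigr)_{a,b\ge1}$ lies in the Toeplitz
algebra. For a class $\A$ of exponentially decaying kernels of bounded
variation, they proved that it does, and that
$W(\kappa)W(\eta)-W(\kappa\star\eta)$ is Hilbert--Schmidt. We show that
membership forces the Mellin symbol of $\kappa$ to be continuous on
$[-\infty,\infty]$, for every kernel that is locally Riemann integrable
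away from $1$. This condition is also sufficient under a logarithmic
bound on the averaged modulus of continuity, even for non-integrable and
singular kernels. The bound is sharp: at its borderline there is a smooth
positive kernel with continuous symbol whose matrix is bounded but
outside the Toeplitz algebra. We also prove that the singular values of
the product defect are $O(n^{-2})$ on a class containing $\A$, and that
the Ces\`aro kernel attains this order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We index the monomial basis of the Hardy space $H^2$ from one, so that
$e_a=z^{a-1}$ for $a\ge1$. The Toeplitz operators $T_\varphi$ with
$\varphi\in L^\infty(\mathbb T)$ generate a $C^*$-algebra $\Toep$, the
Toeplitz algebra. Its commutator ideal $\Comm$ contains every compact
operator and no nonzero Toeplitz operator \cite[Chapter~7]{Douglas}. We
write $S=T_z$ for the shift, $\varpi$ for the Calkin map, $s_n$ for
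singular values and $\mathcal S_q$ for the Schatten classes.

The question of Barr\'{\i}a and Halmos \cite{BH}, whether the Ces\`aro
operator lies in $\Toep$, was answered affirmatively by Sang \cite{Sang}
and by Bellavita and Stylogiannis \cite{BS}. The second solution uses the
sampled-ratio matrices
\[
 W(\kappa)_{ab}=\frac1a\,\kappa\Bigl(\frac ba\Bigr)
 =\frac{f_\kappa(\log b-\log a)}{\sqrt{ab}},
 \qquad f_\kappa(t)=e^{t/2}\kappa(e^t),
\]
among which the Ces\`aro operator has kernel $\omega_C=\one_{(0,1]}$. We
call $f_\kappa$ the \emph{profile} of $\kappa$, and we write $W[f]$ for the
matrix with profile $f$. Multiplicative convolution of kernels is given by
$f_{\kappa\star\eta}=f_\kappa*f_\eta$. The Mellin symbol is
$\sigma_\kappa=\widehat{f_\kappa}$, where
$\widehat f(\xi)=\int f(t)e^{i\xi t}\,dt$.

The class $\A$ of \cite{BS} consists of the kernels whose profile is
locally Lipschitz off a finite set and satisfies there
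$|f|+|f'|\le K(1+|t|)^me^{-|t|/2}$ for some $K$ and $m$. By
\cite[Theorem~1.2]{BS}, there is an isometric $*$-homomorphism $\Lambda$
from $C_0(\R)$ into the Calkin algebra such that
\begin{equation}\label{eq:BS}
 W(\kappa)\in\Comm\quad\text{and}\quad
 \varpi(W(\kappa))=\Lambda(\sigma_\kappa)\qquad(\kappa\in\A).
\end{equation}
The same theorem states that the product defect
\[
 \Delta(\kappa,\eta)=W(\kappa)W(\eta)-W(\kappa\star\eta)
\]
lies in $\mathcal S_2$ for $\kappa,\eta\in\A$. That paper asks for which
kernels $W(\kappa)\in\Toep$. It also proposes refining the Schatten class
of the defect, and recovering the Mellin symbol from the Toeplitz side.
We address these three problems.

\subsection{The membership criterion}
Since kernels may be singular at $1$, we say that
$\sigma\in L^\infty(\R)$ is \emph{a symbol} of $\kappa$ if
$\sigma=\widehat F$ for a tempered distribution $F$ that equals $f_\kappa$
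on $\R\setminus\{0\}$. Two symbols differ by a constant. Put
$\Rb=[-\infty,\infty]$.

For $f:\R\to\mathbb C$, let $O_hf(t)$ be the diameter of
$f\bigl((t-h,t+h)\bigr)$. The averaged modulus of continuity \cite{SP} is
\[
 \tau_p(f;h)=\|O_hf\|_{L^p(\R)}.
\]
For $1\le p\le2$, let $\Reg_p$ be the set of pointwise defined
$f\in L^p(\R)$ with
\begin{equation}\label{eq:Rp}
 \tau_p(f;h)=o\bigl((\log(1/h))^{1/p-1}\bigr),\qquad h\to0,
\end{equation}
and let $\Reg$ be the linear span of these classes. The class $\Reg_1$
consists of the directly Riemann integrable functions and already contains
the profiles of $\A$. The class $\Reg_2$ contains the Sobolev space
$H^1(\R)$, and $\Reg\subset L^2(\R)$. Finally, let $\Sing$ be the set of
functions $k$ that vanish for $|t|\ge1$, are $C^1$ on $\R\setminus\{0\}$,
and satisfy $|k'(t)|\le Ct^{-2}$.

\begin{theorem}[Membership criterion]\label{thm:main}\leavevmode
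\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $f_\kappa$ be locally Riemann integrable on $\R\setminus\{0\}$.
If $W(\kappa)\in\Toep$, then $\kappa$ has a symbol in $C(\Rb)$.
\item Let $f_\kappa\in\Reg+\Sing$. Then $W(\kappa)\in\Toep$ if and only if
$\kappa$ has a symbol in $C(\Rb)$, and $W(\kappa)\in\Comm$ if and only if
$\kappa$ has a symbol in $C_0(\R)$.
\item Let $f_\kappa\in\Reg$. Then $W(\kappa)$ is bounded if and only if
$\sigma_\kappa\in L^\infty$, and in that case
\[
 \|W(\kappa)\|_{\rm ess}=\|\sigma_\kappa\|_\infty,\qquad
 \dist(W(\kappa),\Toep)=\dist_{L^\infty}(\sigma_\kappa,C(\Rb)).
\]
If $\sigma_\kappa\in C_0(\R)$, then
$\varpi(W(\kappa))=\Lambda(\sigma_\kappa)$, so that
$\spec_{\rm ess}W(\kappa)=\overline{\sigma_\kappa(\R)}$.
\end{enumerate}
\end{theorem}

One would like to drop \eqref{eq:Rp} and conclude that a bounded
$W(\kappa)$ with continuous symbol always lies in $\Toep$. This is false.
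In fact, neither the rate in \eqref{eq:Rp} nor the range of $p$ can be
relaxed.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a smooth $f\ge0$ in $L^1\cap L^\infty$ with
$\tau_p(f;h)=O((\log(1/h))^{1/p-1})$ for every $1<p\le2$, such that
$W[f]$ is bounded and $W[f]\notin\Toep$.
\item There is an $f\in L^1$ with $\tau_1(f;h)=O(1)$, such that $W[f]$ is
bounded and $W[f]\notin\Toep$.
\item There is a smooth $f$ such that, for every $2<p<\infty$, we have
$f\in L^p$ and $\tau_p(f;h)=O(h^{\delta})$ with $\delta=\delta(p)>0$,
while $W[f]$ is unbounded.
\end{enumerate}
In all three cases $\widehat f\in C_0(\R)$.
\end{theorem}

\subsection{The product defect}
Let $v_i(f)$ be the total variation on $\R$ of $f\one_{[i,i+1)}$, and let
$\V$ be the class of kernels with
\[
 \|\kappa\|_\V=\Bigl(\sum_{i\in\mathbb Z}
 \sqrt{(1+|i|)\,v_i(f_\kappa)}\Bigr)^2<\infty .
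\]
It contains $\A$, and it allows infinitely many jumps and polynomial decay.

\begin{theorem}[Optimal defect]\label{thm:defect}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:defect}
 s_n(\Delta(\kappa,\eta))\le C\,\|\kappa\|_\V\|\eta\|_\V\,n^{-2},
 \qquad \kappa,\eta\in\V,\quad n\ge1.
\end{equation}
Thus $\Delta(\kappa,\eta)$, $[W(\kappa),W(\eta)]$ and
$[W(\kappa)^*,W(\kappa)]$ lie in $\mathcal S_q$ for every $q>1/2$.
Moreover,
\begin{equation}\label{eq:trace}
 \tr\,[W(\kappa),W(\eta)]
 =\frac1{2\pi i}\int_\R\sigma_\kappa'(\xi)\,\sigma_\eta(\xi)\,d\xi .
\end{equation}
The exponent is optimal already on $\A$: we have
$s_n(\Delta(\omega_C,\omega_C))\asymp n^{-2}$, and
$[W(\kappa)^*,W(\kappa)]\notin\mathcal S_{1/2}$ for some $\kappa\in\A$.
\end{theorem}

\subsection{Overview of the argument}
Part~1 does not involve Toeplitz operators. We realize $W[f]$ as an
integral operator with a step kernel, and we compare it with a matrix
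$Q(\widehat f\,)$ obtained by averaging over cells instead of sampling.
Under \eqref{eq:Rp} the difference is compact. The same realization gives
the singular value estimate.

Part~2 concerns $\Toep$. Averaging over dilations assigns a Mellin symbol
$\Sigma(A)\in L^\infty(\R)$ to every bounded operator $A$. We prove that
$\Sigma(\Toep)=C(\Rb)$, although the generators of $\Toep$ have arbitrary
bounded symbols. For the averaged matrices this gives a criterion with no
regularity hypothesis (Theorem~\ref{thm:fibre}). Part~3 combines these
results and constructs the counterexamples.

\subsection{Relation with earlier results}
The closest work is \cite{BS}. From it we use \eqref{eq:BS}, only for
profiles in $C_c^\infty(\R)$, and the sawtooth kernel recalled in
Section~\ref{sec:proof}. Sang \cite{Sang} characterizes the Rhaly matrices
in $\Toep$; the only sampled-ratio matrices among them are the multiples
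of the Ces\`aro matrix. He also shows that compressions to step functions
of Mellin multipliers with $C_0$ symbol lie in $\Comm$. The step-function
isometry and the Mellin description of Wiener--Hopf operators in
Section~\ref{sec:fibre} follow his paper. Theorem~\ref{thm:fibre} gives
the converse direction and the exact distance.

Matrices with homogeneous kernels are also known as multiplicative
discrete convolutions, whose Fredholm theory is treated in
\cite{Avsyankin}, and as Hardy kernel matrices \cite{BPP,Pushnitski}.
Pushnitski \cite{Pushnitski} compares them with Wiener--Hopf operators, for
a class of self-adjoint kernels, in order to determine their spectra.
Mellin symbols at the jumps of piecewise continuous Toeplitz symbols go
back to Gohberg and Krupnik \cite{GK}. Formula \eqref{eq:trace} is of the
Helton--Howe type \cite{HH}.

\part{Sampling and the product defect}

\section{The logarithmic model}\label{sec:model}

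This section fixes the model used in all later proofs. The digamma
function satisfies
\begin{equation}\label{eq:psi}
 \log(a-\tfrac12)<\psi(a)<\log a,\qquad
 \psi(a)-\log(a-\tfrac12)=O(a^{-2}).
\end{equation}
The \emph{cell} $I_a=[\psi(a),\psi(a+1))$ has length exactly $1/a$ and
contains $\log a$. The cells partition $\R_0=[\psi(1),\infty)$. For
$x\in I_a$ put $\ell x=\log a$. The map $\ell$ is nondecreasing, and
\begin{equation}\label{eq:ell}
 |\ell x-x|<1/a<2e^{-x},\qquad x\in I_a .
\end{equation}
Define an isometry $J:H^2\to L^2(\R)$ by $Je_a=\sqrt a\,\one_{I_a}$. Then
\begin{equation}\label{eq:model}
 JW[f]J^*\ \text{ has the integral kernel }\ f(\ell y-\ell x),
 \qquad x,y\in\R_0 .
\end{equation}

Let $D=-i\,d/dx$. If $\sigma=\widehat F\in L^\infty$, the multiplier
$\sigma(D)$ has the distributional kernel $F(y-x)$. The averaged matrix
with symbol $\sigma$ is
\[
 Q(\sigma)=J^*\sigma(D)J .
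\]

\begin{lemma}[Oscillation]\label{lem:osc}
Let $f:\R\to\mathbb C$ and $1\le p\le2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|t-t'|\le h$, then $O_hf(t)\le O_{2h}f(t')$. Also
$\tau_p(f;2h)\le3\tau_p(f;h)$ and $\tau_1(f;h)\le2h\Var f$.
\item If $f\in L^p$ and $\tau_p(f;h)<\infty$ for one $h$, then $f$ and all
the functions $O_hf$ are bounded and belong to $L^2$.
\item If $f\in\Reg$, then $f$ is locally Riemann integrable on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $O_hf$ is lower semicontinuous, hence measurable. The first
claim in (a) is an inclusion of intervals. The second follows from
$O_{2h}f(t)\le O_hf(t-h)+O_hf(t)+O_hf(t+h)$. For the third, integrate
$O_hf(t)\le\Var_{(t-h,t+h)}f$.

For (b), note that $\sup_{[j,j+1]}|f|\le|f(t)|+O_2f(t)$ for all
$t\in[j,j+1]$. Hence the sequence of these suprema lies in
$\ell^p\subset\ell^2$.

For (c), if $\tau_p(f;h)\to0$, then $O_hf\downarrow0$ almost everywhere.
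So $f$ is bounded and continuous almost everywhere.
\end{proof}

\section{The sampling error}\label{sec:sampling}

We now compare sampling with averaging. Put
\[
 R(x,y)=f(\ell y-\ell x)-f(y-x),\qquad x,y\in\R_0,
\]
and use the same letter for the integral operator. If $f\in L^2$ and
$\widehat f\in L^\infty$, then, entry by entry,
\begin{equation}\label{eq:WQR}
 W[f]=Q(\widehat f\,)+J^*RJ .
\end{equation}

\begin{theorem}[Sampling estimate]\label{thm:sampling}
Let $1\le p\le2$ and $f\in L^p$. If
$\tau_p(f;h)=O((\log(1/h))^{1/p-1})$, then $R$ is bounded on $L^2(\R_0)$.
If $f\in\Reg_p$, then $R$ is compact.
\end{theorem}

For $p>1$ we decompose $\R_0$ dyadically. For $j\ge0$ put
\[
 Y_j=\bigcup\{I_a:2^j\le1+\log a<2^{j+1}\},\qquad h_j=3\exp(-2^{j-1}).
\]
Then $|Y_j|\le2^{j+1}$, and $|\ell y-y|<\min(h_j,h_j^2)$ on $Y_j$. Set
\[
 \alpha=\frac{p-1}2,\qquad
 \eps_j=\sup_{k\ge j}\,2^{k(p-1)/p}\,\tau_p(f;2h_k).
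\]
Under the first hypothesis of the theorem the $\eps_j$ are finite and
nonincreasing. Under the second they tend to zero.

\begin{lemma}[Block estimate]\label{lem:block}
Let $1<p\le2$ and $k\ge j$, and let $\lambda$ be either $\ell$ or the
identity. The kernel $K(x,y)=O_{h_k}f(\lambda y-x)$ defines an operator
$L^2(Y_j)\to L^2(\R)$ of norm at most $2\eps_j2^{-\alpha(k-j)}$.
\end{lemma}

\begin{proof}
For each $y$ we have $\int K(x,y)^p\,dx\le\eps_j^p\,2^{-k(p-1)}$. Also
$K(x,y)\le O_{2h_j}f(y-x)$ for $y\in Y_j$. Since $0\le2-p\le p$, H\"older's
inequality gives
\[
 \int_{Y_j}K(x,y)^{2-p}\,dy\le\tau_p(f;2h_j)^{2-p}|Y_j|^{2(p-1)/p}
 \le2\eps_j^{2-p}\,2^{j(p-1)} .
\]
By Cauchy--Schwarz,
$\bigl|\int Kv\,dy\bigr|^2\le\int K^{2-p}dy\int K^p|v|^2dy$. Integrate in
$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
We have $|R(x,y)|\le O_2f(y-x)$ and $O_2f\in L^2$. Hence the restriction of
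$R$ to any region $\{\min(x,y)<N\}$ is Hilbert--Schmidt.

Let $p=1$. For $x,y\ge N$, \eqref{eq:ell} gives $|R(x,y)|\le O_hf(y-x)$ with
$h=4e^{-N}$. This part of $R$ has norm at most $\tau_1(f;h)$, and both
claims follow.

Let $1<p\le2$. Cutting $f$ at the origin adds $O(h^{1/p})$ to
$\tau_p(f;h)$, and reflecting $f$ transposes $R$. So we may assume that
$f=0$ on $(0,\infty)$. Write $R=R_1+R_2$, where
\[
 R_1=f(\ell y-\ell x)-f(\ell y-x),\qquad R_2=f(\ell y-x)-f(y-x).
\]
It suffices to show that, on $L^2(\bigcup_{j\ge N}Y_j)$, the operator $R_1$
has norm at most $C\eps_N$ and $R_2$ has norm at most $C\eps_N^{1/2}$. Here
$C$ may depend on $f$ and $p$, but not on $N$.

\emph{The term $R_1$.} Let $x\in Y_k$ and $y\in Y_j$. If $j>k$, then
$\ell y$ exceeds both $x$ and $\ell x$, so $R_1(x,y)=0$. If $j\le k$, then
$|R_1(x,y)|\le O_{h_k}f(\ell y-x)$. By Lemma~\ref{lem:block} the $(k,j)$
block has norm at most $2\eps_j2^{-\alpha|k-j|}$. Schur's test gives the
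required bound.

\emph{The term $R_2$.} Here we let $x$ range over $\R$ and prove almost
orthogonality. For $v_j\in L^2(Y_j)$ put $u_j=R_2v_j$. Since
$|R_2(x,y)|\le O_{h_j}f(y-x)$ for $y\in Y_j$, Lemma~\ref{lem:block} gives
$\|u_j\|\le2\eps_j\|v_j\|$.

Fix an even smooth probability density $\phi$ supported in $(-1,1)$. Let
$M_k$ be convolution with $h_k^{-1}\phi(\cdot/h_k)$, and put $f_k=M_kf$.
Applying $M_k$ to $u_j$ replaces $f$ by $f_k$ in the kernel. Since
$|f-f_k|\le O_{h_k}f$, Lemma~\ref{lem:block} with both choices of $\lambda$
gives
\[
 \|(I-M_k)u_j\|\le4\eps_j2^{-\alpha(k-j)}\|v_j\|,\qquad k\ge j .
\]
On the other hand, $\|f_k'\|_2\le C/h_k$. By Minkowski's inequality,
\[
 \|M_ku_k\|\le h_k^2\,\|f_k'\|_2\,\|v_k\|_1\le Ch_k2^{k/2}\|v_k\|
 \le C2^{-k}\|v_k\| .
\]
As $M_k$ is self-adjoint, for $N\le j\le k$ we obtain
\[
 |\langle u_j,u_k\rangle|
 \le|\langle(I-M_k)u_j,u_k\rangle|+|\langle u_j,M_ku_k\rangle|
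 \le C\eps_N2^{-\alpha(k-j)}\|v_j\|\|v_k\| .
\]
Summing over $j$ and $k$ gives
$\|\sum u_j\|^2\le C\eps_N\sum\|v_j\|^2$.
\end{proof}

\section{Singular values of the product defect}\label{sec:defect}

In this section we estimate the defect for profiles supported in unit
intervals. All constants are absolute. To add up many pieces we use
\[
 \Phi(T)=\sum_{n\ge1}\min(1,s_n(T))
 =\min_{T=T'+T''}\bigl(\rank T'+\|T''\|_{\mathcal S_1}\bigr).
\]
The two expressions agree because $s_{n+r}(T)\le s_n(T'')$ when
$\rank T'=r$, and because one may take for $T'$ the part of $T$ with
singular values above $1$. The second expression shows that $\Phi$ is
subadditive, a case of Rotfel'd's inequality \cite{Rotfeld}. It also shows
that if $T=\sum T_i$ entrywise and $\sum\Phi(T_i)<\infty$, then $T$ is
trace class and $\Phi(T)\le\sum\Phi(T_i)$.

The next lemma is the usual piecewise constant approximation; compare
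\cite{BirSol}.

\begin{lemma}[Kernels of bounded variation]\label{lem:BV}
Let $X,Y$ be intervals of length at most $6$, and let $K$ be a Borel
kernel on $X\times Y$. Suppose that $|K|\le V$ and
$\Var_YK(x,\cdot)\le V$ for every $x$. Then $s_n(K)\le CV/n$. The same
holds with the variables interchanged.
\end{lemma}

\begin{proof}
Divide $Y$ into $n$ equal intervals and freeze $y$ at a point of each. The
resulting kernel $K_n$ has rank at most $n$. For each $x$, the squares of
the $n$ oscillations of $K(x,\cdot)$ add up to at most $V^2$. Hence
$\|K-K_n\|_{\mathcal S_2}^2\le36V^2/n$, and
$s_{2n}(K)\le s_n(K-K_n)\le6V/n$. Finally, $s_1(K)\le6V$.
\end{proof}

\begin{proposition}[Local defect estimate]\label{prop:local}
Let $f$ and $g$ vanish outside $[i,i+1)$ and $[j,j+1)$ respectively, with
total variation at most $1$ on $\R$. Put $m=\min(|i|,|j|)$ and
$\Delta=W[f]W[g]-W[f*g]$. Then
\[
 \Phi(L^2\Delta)\le C(1+m)L\qquad\text{for all }L>0 .
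\]
\end{proposition}

\begin{proof}
For $k\ge0$ let $S_k$ be the union of the cells $I_c$ with
$e^k\le c<e^{k+1}$. For $k<0$ let $S_k=[k+\psi(1),k+1+\psi(1))$. These
intervals partition $\R$, and $S_k\subset[k-1,k+2]$. By \eqref{eq:model},
the kernel of $J\Delta J^*$ is $\sum_k\Delta_k$, where $\Delta_k=P_k-G_k$
and
\begin{align*}
 P_k(x,y)&=\int_{S_k}f(\ell s-\ell x)\,g(\ell y-\ell s)\,ds\quad(k\ge0),
 \qquad P_k=0\quad(k<0),\\
 G_k(x,y)&=\int_{S_k}f(s-\ell x)\,g(\ell y-s)\,ds .
\end{align*}
All the integrands vanish unless $|\ell x-(k-i)|\le2$ and
$|\ell y-(k+j+1)|\le2$. So $x$ and $y$ are confined to intervals of length
at most $6$. The kernels are constant on products of cells, and counting
the cells involved gives
\begin{equation}\label{eq:rank}
 \rank\Delta_k\le e^{k+m+3}.
\end{equation}

The operator $G_k$ is a product of two operators whose kernels have
variation at most $1$ in $s$. By Lemma~\ref{lem:BV},
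$s_n(G_k)\le Cn^{-2}$.

For $k\ge0$, write $\Delta_k=\Delta_k'+\Delta_k''$ with
\begin{align*}
 \Delta_k'(x,y)&=\int_{S_k}\bigl[f(\ell s-\ell x)-f(s-\ell x)\bigr]\,
 g(\ell y-\ell s)\,ds,\\
 \Delta_k''(x,y)&=\int_{S_k}f(s-\ell x)\,
 \bigl[g(\ell y-\ell s)-g(\ell y-s)\bigr]\,ds .
\end{align*}
The cells in $S_k$ have length at most $e^{-k}$. Therefore each bracket has
$L^1(ds)$ norm at most $e^{-k}$. Since $\ell$ is monotone, the function
$y\mapsto g(\ell y-\ell s)$ has supremum and variation at most $1$. Thus
$\Delta_k'$ satisfies Lemma~\ref{lem:BV} in the variable $y$, with
$V=e^{-k}$. In the same way $\Delta_k''$ satisfies it in the variable $x$.
Hence $s_n(\Delta_k)\le Ce^{-k}/n$.

Also $\rank P_k\le e^{k+1}$. For $n\ge2e^{k+1}$ this gives
$s_n(\Delta_k)\le s_{\lceil n/2\rceil}(G_k)\le Cn^{-2}$, while for smaller
$n$ we have $e^{-k}/n\le Cn^{-2}$. Consequently
\begin{equation}\label{eq:two}
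 s_n(\Delta_k)\le C\min(n^{-2},e^{-k}n^{-1})\le Ce^{-k/2}n^{-3/2}.
\end{equation}
This holds for $k<0$ as well, since then $\Delta_k=-G_k$.

For $q>1$ and $A>0$ we have $\sum_n\min(1,An^{-q})\le\frac q{q-1}A^{1/q}$.
So \eqref{eq:rank} and \eqref{eq:two} give
\[
 \Phi(L^2\Delta_k)\le C\min\bigl(e^{k+m},\ L,\ L^{4/3}e^{-k/3}\bigr).
\]
Use the first bound when $e^k\le Le^{-m}$ and the third when $e^k\ge L$.
Each of these geometric series contributes at most $CL$. Use the second
bound for the remaining values of $k$, of which there are at most $m+1$.
\end{proof}

\part{The Toeplitz algebra}

\section{The Mellin fibre of the Toeplitz algebra}\label{sec:fibre}

We construct a left inverse of $Q$ and compute the image of $\Toep$ under
it. Let $U_sv=v(\cdot-s)$ on $L^2(\R)$. Fix a state $\LIM$ on $C_b(\R)$
that is a weak-$*$ cluster point of the averages over $[0,T]$ as
$T\to\infty$. It is translation invariant and extends the limit at
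$+\infty$.

For a bounded operator $X$ on $L^2(\R)$, the form
$\LIM_s\langle XU_sv,U_sw\rangle$ is bounded and translation invariant.
Hence there is a unique $\Sigma_0(X)\in L^\infty(\R)$ with
\[
 \langle\Sigma_0(X)(D)v,w\rangle=\LIM_s\,\langle XU_sv,U_sw\rangle .
\]
The map $\Sigma_0$ is linear, unital and contractive. It has two further
properties, both immediate from the definition:
\begin{enumerate}[label=(M\arabic*)]
\item $\Sigma_0(m_1(D)Xm_2(D))=m_1\Sigma_0(X)m_2$ for
$m_1,m_2\in L^\infty$.
\item $\Sigma_0(X)=0$ if $XU_s\to0$ or $X^*U_s\to0$ strongly as
$s\to+\infty$. This applies to every compact $X$.
\end{enumerate}
For $A\in B(H^2)$ we define
\[
 \Sigma(A)=\Sigma_0(JAJ^*).
\]

Let $\B$ be the $C^*$-algebra on $L^2(\R)$ generated by all multiplications
by $L^\infty$ functions and all $g(D)$ with $g\in C(\Rb)$.

\begin{lemma}[Continuity of the averaged symbol]\label{lem:B}
$\Sigma_0(\B)\subset C(\Rb)$.
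\end{lemma}

\begin{proof}
By linearity and continuity it suffices to treat a word
\[
 B=\phi_0\,g_1(D)\,\phi_1\cdots g_r(D)\,\phi_r,\qquad
 \phi_i\in L^\infty,\quad g_i\in C(\Rb).
\]
The operator $B_\xi=e^{-i\xi x}Be^{i\xi x}$ is the same word with each
$g_i(D)$ replaced by $g_i(D+\xi)$. It depends continuously on $\xi$ in
norm, since each $g_i$ is uniformly continuous.

Let $w_n=n^{-1/2}\one_{[0,n]}$, and define states on $B(L^2(\R))$ by
\[
 \nu_n(X)=\LIM_s\,\langle XU_sw_n,U_sw_n\rangle .
\]
Then
$\nu_n(B_\xi)=\langle\Sigma_0(B)(D)e^{i\xi x}w_n,e^{i\xi x}w_n\rangle$ is
the $n$th Fej\'er mean of $\Sigma_0(B)$ at $\xi$. It converges to
$\Sigma_0(B)(\xi)$ almost everywhere. If $\nu$ is a weak-$*$ cluster point
of $(\nu_n)$, it follows that
\[
 \Sigma_0(B)(\xi)=\nu(B_\xi)\qquad\text{for almost every }\xi .
\]
The right-hand side is continuous on $\R$.

To see that it has limits at $\pm\infty$, let $\rho$ be the GNS
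representation of $\nu$. The representation $g\mapsto\rho(g(D))$ of
$C(\Rb)$ has a spectral measure on $\Rb$. As $\xi\to+\infty$, the functions
$g_i(\cdot+\xi)$ converge boundedly at every point of $\Rb$. The limit is
$g_i(-\infty)$ at the point $-\infty$ and $g_i(+\infty)$ elsewhere. By
dominated convergence, $\rho(g_i(D+\xi))$ converges strongly. Therefore the
product $\rho(B_\xi)$ converges strongly, and $\nu(B_\xi)$ has a limit. The
case $\xi\to-\infty$ is symmetric.
\end{proof}

We next carry $\Toep$ into a unitary copy of $\B$. Put
$\vartheta(\xi)=(1+e^{2\pi\xi})^{-1}$.

\begin{lemma}[Transfer]\label{lem:transfer}
We have $\Sigma(\Toep)\subset C(\Rb)$ and $Q(\vartheta)\in\Toep$.
\end{lemma}

\begin{proof}
Identify $u\in L^2(0,\infty)$ with $v(x)=e^{x/2}u(e^x)\in L^2(\R)$. Let
\[
 \mathcal Fu(\theta)=\frac1{\sqrt{2\pi}}\int_0^\infty u(r)e^{ir\theta}\,dr,
\]
and let $\mathsf T_\phi=\mathcal F^*\phi\,\mathcal F$ be the Wiener--Hopf
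operator with symbol $\phi\in L^\infty(\R)$.

The maps $v\mapsto e^{-x/2}\mathcal Fu(\pm e^{-x})$ are bounded and commute
with translations, so they are multipliers $c_\pm(D)$. Testing on
$u(r)=e^{-r}$ gives the classical formula
\[
 c_\pm(\xi)=\frac{\Gamma(\frac12+i\xi)}{\sqrt{2\pi}}\,
 e^{\pm i\pi/4}e^{\mp\pi\xi/2}
 =e^{\pm i\pi/4}\,\Omega(\xi)\,d_\pm(\xi),
\]
where $\Omega(\xi)=\Gamma(\frac12+i\xi)/|\Gamma(\frac12+i\xi)|$,
$d_+=\sqrt\vartheta$ and $d_-=\sqrt{1-\vartheta}$. Writing
$\phi_\pm(x)=\phi(\pm e^{-x})$, we obtain
\begin{equation}\label{eq:WH}
 \Omega(D)\,\mathsf T_\phi\,\Omega(D)^*
 =\sum_\pm d_\pm(D)\,\phi_\pm\,d_\pm(D)\in\B .
\end{equation}

Define an isometry $E:H^2\to L^2(0,\infty)$ by
$Ee_a=\one_{[a-1/2,a+1/2)}$, and regard it as a map into $L^2(\R)$. By
\eqref{eq:psi}, the vectors $(J-E)e_a$ tend to zero in norm, and those
whose indices have the same parity have disjoint supports. Hence $J-E$ is
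compact. The cells shrink, so $(I-JJ^*)U_s\to0$ strongly as $s\to+\infty$.
Therefore the same is true of $(I-EE^*)U_s$.

The unit intervals $[a-\frac12,a+\frac12)$ identify $L^2(\frac12,\infty)$
with $H^2\otimes L^2(0,1)$. For $A\in B(H^2)$, let $\widetilde A$ act as
$A\otimes I$ on this space and as zero on $L^2(0,\frac12)$. The map
$A\mapsto\widetilde A$ is a $*$-homomorphism, and $\widetilde AE=EA$.
Moreover,
\[
 \widetilde{T_\varphi}=\mathsf T_{e^{i\theta/2}}\,
 \mathsf T_{\varphi(e^{i\theta})}\,\mathsf T_{e^{i\theta/2}}^* .
\]
Indeed, $\mathsf T_{e^{i\theta/2}}$ is translation to the right by
$\frac12$. The identity is clear for $\varphi=z^n$, $n\in\mathbb Z$, and it
extends by weak-$*$ continuity.

By \eqref{eq:WH}, we now have $\Omega(D)\widetilde A\,\Omega(D)^*\in\B$ for
every $A\in\Toep$. By (M2) and (M1),
\[
 \Sigma(A)=\Sigma_0(EAE^*)=\Sigma_0(\widetilde AEE^*)
 =\Sigma_0(\widetilde A)
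 =\Sigma_0\bigl(\Omega(D)\widetilde A\,\Omega(D)^*\bigr).
\]
Lemma~\ref{lem:B} gives $\Sigma(A)\in C(\Rb)$.

Finally, \eqref{eq:WH} with $\phi=\one_{(0,\infty)}$ gives
$\mathsf T_\phi=\vartheta(D)$. The entries of the bounded operator
$E^*\mathsf T_\phi E$ depend only on $a-b$, so it is a Toeplitz operator.
It differs from $Q(\vartheta)$ by a compact operator.
\end{proof}

\begin{theorem}[Mellin fibre]\label{thm:fibre}
The contractions $Q$ and $\Sigma$ satisfy
\[
 \Sigma\circ Q=\mathrm{id},\qquad \Sigma(\Toep)=C(\Rb),\qquad
 Q(C(\Rb))\subset\Toep,\qquad Q(C_0(\R))\subset\Comm,
\]
and $\varpi\circ Q=\Lambda$ on $C_0(\R)$. For every
$\sigma\in L^\infty(\R)$,
\[
 \|Q(\sigma)\|_{\rm ess}=\|\sigma\|_\infty,\qquad
 \dist(Q(\sigma),\Toep)=\dist_{L^\infty}(\sigma,C(\Rb)).
\]
\end{theorem}

\begin{proof}
Since $(I-JJ^*)U_s\to0$ strongly, (M2) gives
\[
 \Sigma(Q(\sigma))=\Sigma_0(JJ^*\sigma(D)JJ^*)=\sigma .
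\]
As $\Sigma$ vanishes on compact operators, the essential norm formula
follows.

For $f\in C_c^\infty(\R)$, the operator $Q(\widehat f\,)-W[f]$ is compact
by Theorem~\ref{thm:sampling} and \eqref{eq:WQR}. So \eqref{eq:BS} gives
$Q(\widehat f\,)\in\Comm$ and
$\varpi(Q(\widehat f\,))=\Lambda(\widehat f\,)$. Both statements extend to
$C_0(\R)$ by density.

The space $C(\Rb)$ is spanned by $C_0(\R)$, $1$ and $\vartheta$. Hence
Lemma~\ref{lem:transfer} gives $Q(C(\Rb))\subset\Toep$, and then
$\Sigma(\Toep)=C(\Rb)$. The distance formula follows from the inequalities
\[
 \|Q(\sigma)-A\|\ge\|\sigma-\Sigma(A)\|_\infty,\qquad
 \|Q(\sigma)-Q(g)\|\le\|\sigma-g\|_\infty,
\]
applied with $A\in\Toep$ and $g\in C(\Rb)$.
\end{proof}

\section{Symbols of sampled matrices and singular kernels}

Two facts connect Theorem~\ref{thm:fibre} with pointwise sampling. The
first identifies $\Sigma(W(\kappa))$, and the second handles a singularity
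at $1$.

\begin{proposition}[Recovery of the symbol]\label{prop:recover}
Let $f=f_\kappa$ be locally Riemann integrable on $\R\setminus\{0\}$, and
let $W(\kappa)$ be bounded. Then $\Sigma(W(\kappa))$ is a symbol of
$\kappa$. If $f\in\Reg$, then $\Sigma(W(\kappa))=\widehat f$.
\end{proposition}

\begin{proof}
Let $v,w\in C_c^\infty(\R)$ have disjoint supports. For large $s$,
\eqref{eq:model} gives
\[
 \langle JW(\kappa)J^*U_sv,U_sw\rangle
 =\iint f\bigl(\ell(y+s)-\ell(x+s)\bigr)\,v(y)\overline{w(x)}\,dy\,dx .
\]
The argument of $f$ tends to $y-x$ uniformly as $s\to+\infty$. Away from
$0$, the function $f$ is locally bounded and continuous almost everywhere.
So the integral tends to $\iint f(y-x)v(y)\overline{w(x)}\,dy\,dx$. Thus
$\Sigma(W(\kappa))(D)$ has kernel $f(y-x)$ off the diagonal. If $f\in\Reg$,
then $f$ is bounded and the supports need not be disjoint.
\end{proof}

\begin{proposition}[Singular part]\label{prop:singular}
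Let $k\in\Sing$ agree on $\R\setminus\{0\}$ with a distribution $K$ such
that $m=\widehat K\in C_0(\R)$. Then $W[k]-Q(m)$ is compact.
\end{proposition}

\begin{proof}
We first show that $tk(t)\to0$ as $t\to0$. The distributions
$\delta K(\delta\,\cdot)$ have Fourier transforms $m(\cdot/\delta)$, so they
tend to zero as $\delta\to0$. The functions $\delta k(\delta t)$ are bounded
by $C/|t|$, and their derivatives by $C/t^2$. By Arzel\`a--Ascoli they tend
to zero locally uniformly on $\R\setminus\{0\}$. Evaluating at $t=\pm1$
proves the claim.

It follows that the entries on each fixed diagonal of $W[k]$ tend to zero;
on the main diagonal they equal $k(0)/a$. The same holds for $Q(m)$. Indeed,
$\|m(D)Je_a\|\to0$, because $m\in C_0(\R)$ and the Fourier transform of the
unit vector $Je_a$ is bounded by $a^{-1/2}$.

Now let $|a-b|\ge2$ and $d=\dist(I_a,I_b)$. The $(a,b)$ entry of
$W[k]-Q(m)$ is
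\[
 \sqrt{ab}\int_{I_a}\int_{I_b}
 \bigl[k(\ell y-\ell x)-k(y-x)\bigr]\,dy\,dx .
\]
It vanishes if $d\ge1$. Otherwise $|\log(a/b)|<3$ and
$d\ge|a-b|/(2\max(a,b))$, so its modulus is at most
\[
 \frac{C}{\sqrt{ab}}\Bigl(\frac1a+\frac1b\Bigr)\frac1{d^2}
 \le\frac{C'}{|a-b|^2}.
\]
Thus $W[k]-Q(m)$ is the norm-convergent sum of its diagonals, each of which
is compact.
\end{proof}

\part{Proofs of the main theorems}

\section{Proof of the membership criterion}\label{sec:proof}

We need one kernel from \cite[Section~2]{BS}. Let
$\beta(e^{i\theta})=1-\theta/2\pi$ for $0<\theta<2\pi$. Put
$\omega_\beta(u)=(2\pi i(1-u))^{-1}$ for $u\ne1$, and $\omega_\beta(1)=0$.
Comparing entries gives $W(\omega_\beta)=T_{\beta-1/2}$. The profile
$i/(4\pi\sinh(t/2))$ lies in $\Reg_1+\Sing$, and its principal-value
Fourier transform $-\frac12\tanh(\pi\xi)$ is a symbol of $\omega_\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
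(i) By Proposition~\ref{prop:recover}, $\Sigma(W(\kappa))$ is a symbol of
$\kappa$. By Theorem~\ref{thm:fibre}, it lies in $C(\Rb)$.

(iii) If $W(\kappa)$ is bounded, Proposition~\ref{prop:recover} gives
$\sigma_\kappa\in L^\infty$. Conversely, let $\sigma_\kappa\in L^\infty$.
The sampling error $R$ is linear in $f$, so Theorem~\ref{thm:sampling} and
\eqref{eq:WQR} show that $W(\kappa)-Q(\sigma_\kappa)$ is compact. The
remaining assertions follow from Theorem~\ref{thm:fibre}.

(ii) Write $f_\kappa=g+k$ with $g\in\Reg$ and $k\in\Sing$. Suppose first
that $\kappa$ has a symbol $\sigma=\widehat F\in C_0(\R)$. The distribution
$K=F-g$ agrees with $k$ off the origin, so it is supported in $[-1,1]$.
Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $[-1,1]$. Then
$K=\chi F-\chi g$, whence
\[
 m=\widehat K=\frac1{2\pi}\,\widehat\chi*\sigma-\widehat{\chi g}\in C_0(\R),
 \qquad \widehat g=\sigma-m\in C_0(\R).
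\]
By Theorem~\ref{thm:sampling} and Proposition~\ref{prop:singular}, the
matrix $W(\kappa)=W[g]+W[k]$ is a compact perturbation of
$Q(\widehat g\,)+Q(m)=Q(\sigma)$. Hence $W(\kappa)\in\Comm$.

Suppose next that $\kappa$ has a symbol $\sigma\in C(\Rb)$, and put
$c=\sigma(-\infty)-\sigma(+\infty)$. The kernel $\kappa-c\,\omega_\beta$ has
a symbol with equal limits at $\pm\infty$. After subtracting a constant,
this symbol lies in $C_0(\R)$. By the previous case,
\[
 W(\kappa)-c\,T_{\beta-1/2}\in\Comm .
\]
Thus $W(\kappa)\in\Toep$, and $W(\kappa)\in\Comm$ exactly when $c=0$, that
is, exactly when $\kappa$ has a symbol in $C_0(\R)$. Together with (i),
this proves both equivalences.
\end{proof}

\begin{corollary}[Examples]\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $W(\kappa)\in\Comm$ whenever $f_\kappa$ is directly Riemann
integrable, and also for $\kappa(u)=(1-u)^{\alpha-1}\one_{(0,1)}(u)$ with
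$\operatorname{Re}\alpha>0$.
\item $W[f]\in\Comm$ for the non-integrable profile
$f(t)=\one_{\{|t|\ge e\}}/(t\log|t|)$.
\item For $f(t)=\sin t/(\pi t)$, the matrix $W[f]$ is bounded, and its
distance to $\Toep$ is exactly $1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) the profiles are integrable and lie in $\Reg_1+\Sing$. In (b) and
(c) they lie in $\Reg_2$. In (b), the integral
$\widehat f(\xi)=2i\int_e^\infty\sin(\xi t)/(t\log t)\,dt$ converges
uniformly by Dirichlet's test, so $\widehat f\in C_0(\R)$. In (c),
$\widehat f=\one_{[-1,1]}$.
\end{proof}

\section{Sharpness of the criterion}

The obstruction to membership in our examples is arithmetic: a kernel can
distinguish even indices from odd ones without affecting the continuity of
its symbol.

\begin{lemma}[Parity test]\label{lem:parity}
Let $W=W[f]$ be bounded. Let $A_k,B_k$ be finite sets of integers greater
than $1$, with $\min B_k\to\infty$. Suppose that, for all $a\in A_k$ and
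$b\in B_k$,
\[
 f\Bigl(\log\frac ba\Bigr)=c_k>0,\qquad
 f\Bigl(\log\frac{b-1}{a-1}\Bigr)=0 .
\]
If $\liminf_k c_k^2\sum_{a\in A_k}a^{-1}\sum_{b\in B_k}b^{-1}>0$, then
$W\notin\Toep$.
\end{lemma}

\begin{proof}
Each $[T_\varphi,S]$ has rank at most one, so every element of $\Toep$
commutes with $S$ modulo compact operators. Put
$v_k=\sum_{b\in B_k}b^{-1/2}e_{b-1}$ and $w_k=\sum_{a\in A_k}a^{-1/2}e_a$.
Then
\[
 \langle WSv_k,w_k\rangle=c_k\|v_k\|^2\|w_k\|^2,\qquad
 \langle SWv_k,w_k\rangle=0 .
\]
So $\|[W,S]v_k\|/\|v_k\|\ge c_k\|v_k\|\|w_k\|$, which stays away from zero.
Since $v_k/\|v_k\|\to0$ weakly, $[W,S]$ is not compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $n_k=8^k$ for $k\ge1$. Let $A_k$ be the set of odd integers in
$[e^{3n_k},e^{4n_k}]$, and $B_k$ the set of even integers in
$[e^{n_k},e^{2n_k}]$. Put
\[
 Z_k=\Bigl\{\log\frac ba:a\in A_k,\ b\in B_k\Bigr\},\qquad
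 Z_k'=\Bigl\{\log\frac{b-1}{a-1}:a\in A_k,\ b\in B_k\Bigr\}.
\]
These two finite sets are disjoint by parity. Both lie in the interval
$(-4n_k,-n_k/2)$, and these intervals are disjoint for different $k$. Also
$\#Z_k\le e^{6n_k}$.

Fix a smooth $\chi$ supported in $[-1,1]$ with $0\le\chi\le\chi(0)=1$, and
set
\[
 f=\sum_{k\ge1}f_k,\qquad
 f_k(t)=\frac1{n_k}\sum_{z\in Z_k}\chi\Bigl(\frac{t-z}{\delta_k}\Bigr).
\]
Choose $\delta_k$ so small that the intervals $[z-\delta_k,z+\delta_k]$ are
disjoint, lie in $(-4n_k,-n_k/2)\setminus Z_k'$, and have total length at
most $1$. Then $f$ is smooth, nonnegative, bounded and integrable. In
particular $\widehat f\in C_0(\R)$.

For $h\le1$, the function $O_hf_k$ is at most $1/n_k$ and is supported in
an interval of length $Cn_k$. By Lemma~\ref{lem:osc}(a), its integral is at
most $Che^{6n_k}/n_k$. Hence
\[
 \tau_p(f_k;h)\le Cn_k^{-1}\min(n_k,he^{6n_k})^{1/p}.
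\]
Put $L=\log(1/h)$. For $p>1$, the terms with $n_k\ge L/12$ add up to
$O(L^{1/p-1})$. The other terms add up to $O(h^{1/(2p)})$. This is the
stated bound on $\tau_p(f;h)$.

By Theorem~\ref{thm:sampling} and \eqref{eq:WQR}, $W[f]$ is bounded. The
sums $\sum_{A_k}a^{-1}$ and $\sum_{B_k}b^{-1}$ are both asymptotic to
$n_k/2$. So Lemma~\ref{lem:parity} applies with $c_k=1/n_k$.

(ii) Let $f$ be the indicator function of the countable set
\[
 \{\log(b/a):a\text{ odd},\ b\text{ even},\ 1\le b/a\le2\}.
\]
Then $\widehat f=0$ and $\tau_1(f;h)\le\log2+2h$. By
Theorem~\ref{thm:sampling}, $W[f]$ is bounded. Apply Lemma~\ref{lem:parity}
with $c_k=1$, with $A_k$ the odd integers in $[4k,5k]$, and with $B_k$ the
even integers in $[6k,7k]$.

(iii) Take a nonzero $\chi\in C_c^\infty(-1,1)$, and put
\[
 f(t)=\sum_{m\ge1}m^{-1/2}\chi(t+3m)\,e^{imt}.
\]
The Fourier transform of the $m$th term has modulus
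$m^{-1/2}|\widehat\chi(\xi+m)|$. The series of transforms therefore
converges uniformly, and $\widehat f\in C_0(\R)$. For $p>2$ we have
$f\in L^p$, and
\[
 \tau_p(f;h)^p\le C\sum_mm^{-p/2}\min(1,mh)^p=O(h^\gamma)
\]
for every $0<\gamma<p/2-1$. However, the first column of $W[f]$ has squared
norm
\[
 \sum_m\frac1m\sum_a\frac{|\chi(3m-\log a)|^2}a .
\]
This is infinite, because the inner sum tends to $\|\chi\|_2^2$.
\end{proof}

\section{Proof of the optimal defect estimate}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Let $f=f_\kappa$ and $g=f_\eta$. These profiles are integrable and of
bounded variation, so they lie in $\Reg_1$ and their matrices are bounded.
Cut $f$ and $g$ along the intervals $[i,i+1)$. Then, entrywise,
\[
 \Delta(\kappa,\eta)=\sum_{i,j}v_i(f)\,v_j(g)\,\Delta^{ij},
\]
where each $\Delta^{ij}$ is a defect as in Proposition~\ref{prop:local}.
Apply that proposition with $L\sqrt{v_i(f)v_j(g)}$ in place of $L$. Since
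$1+\min(|i|,|j|)\le\sqrt{(1+|i|)(1+|j|)}$, subadditivity gives
\[
 \Phi\bigl(L^2\Delta(\kappa,\eta)\bigr)
 \le CL\sqrt{\|\kappa\|_\V\|\eta\|_\V}.
\]
If $s_n=s_n(\Delta(\kappa,\eta))>0$, choose $L=s_n^{-1/2}$. The left-hand
side is then at least $n$, which proves \eqref{eq:defect}.

The claims about commutators follow, because
$[W(\kappa),W(\eta)]=\Delta(\kappa,\eta)-\Delta(\eta,\kappa)$ and because
$W(\kappa)^*$ has profile $\overline{f(-t)}$, whose kernel again lies in
$\V$.

\emph{The trace.} Put $F(t)=f(t)g(-t)$. The sum of the first $N$ diagonal
entries of $[W(\kappa),W(\eta)]$ is
\[
 \sum_{a\le N}\sum_{c\ge1}\frac{F(\log(c/a))-F(\log(a/c))}{ac}.
\]
The terms with $c\le N$ cancel. With $s=\psi(N+1)$, the remainder equals
\[
 \int_{\psi(1)}^s\int_s^\infty
 \bigl[F(\ell y-\ell x)-F(\ell x-\ell y)\bigr]\,dy\,dx .
\]
The function $F$ is continuous almost everywhere, and
$\sum_i(1+|i|)\sup_{[i,i+1)}|F|<\infty$. Translate both variables by $s$ and
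use dominated convergence. The limit as $N\to\infty$ is
\[
 \int_0^\infty t\,[F(t)-F(-t)]\,dt=\int_\R t\,f(t)g(-t)\,dt .
\]
By Plancherel's theorem this is \eqref{eq:trace}.

\emph{Optimality.} We have
$(\omega_C\star\omega_C)(u)=\log(1/u)\one_{(0,1]}(u)$. Hence
$\Delta(\omega_C,\omega_C)$ is lower triangular, with diagonal entries
$a^{-2}$. Its upper left $2n\times2n$ corner has determinant
$((2n)!)^{-2}$, so its singular values satisfy
$\prod_{r\le2n}s_r\ge((2n)!)^{-2}$. Using $s_r\le Cr^{-2}$ for $r\le n$, we
get
\[
 s_n^{\,n}\ge\prod_{n<r\le2n}s_r
 \ge C^{-n}\Bigl(\frac{n!}{(2n)!}\Bigr)^2\ge C^{-n}(2n)^{-2n}.
\]
Thus $s_n\ge(4C)^{-1}n^{-2}$.

Finally, $\kappa=\one_{\{2\}}$ belongs to $\A$. For this kernel
$[W(\kappa)^*,W(\kappa)]$ is diagonal, with entries $-a^{-2}$ for odd $a$
and $3a^{-2}$ for even $a$. It does not lie in $\mathcal S_{1/2}$.
\end{proof}

\section{Concluding remarks}

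For the averaged matrices $Q(\sigma)$, membership in $\Toep$ is settled for
every bounded symbol. For the sampled matrices $W(\kappa)$, the Mellin
symbol decides membership under \eqref{eq:Rp}, and
Theorem~\ref{thm:sharp} shows that it no longer does at the borderline. We
do not give a criterion for arbitrary kernels. Such a criterion would have
to involve the arithmetic of the ratios $b/a$, as the parity examples show.
The extension to $\ell^p$ and to weighted spaces proposed in \cite{BS} is
not treated here.

\end{document}
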